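\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Coherence of the boson peak in vitreous boron oxide:\\
bounded in Raman, extensive in hyper-Raman scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coherent light scattering from out-of-plane librations of BO$_3$ triangles and boroxol rings is calculated exactly for a model of three-dimensional, loop-free networks with arbitrary bridging and torsion angles and random conformers.
In Raman scattering no mode exceeds 4 times its incoherent intensity, however extended it is.
In hyper-Raman scattering the factor is at most $4+2n_\parallel$, where $n_\parallel$ counts the units whose planes are aligned, and linear growth with $n_\parallel$ does occur.
The difference is due to a third-rank tensor that has no second-rank counterpart and plays no role in planar networks.
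For uniform bridges, both factors are obtained in closed form at all frequencies.
\end{abstract}

\maketitle

The boson peak (BP) of a glass has a different shape and strength in Raman scattering (RS), hyper-Raman scattering (HRS), and neutron scattering \cite{Heh19}.
In network glasses it involves librations of nearly rigid units \cite{Buc86,Heh00}.
As these units share atoms, they move together, and the waves they scatter interfere.
The differences between spectroscopies should thus carry information on the structure beyond first neighbors.
To extract it, one must know how large the interference can be and which structural property controls it.
First-principles HRS spectra are available for a model of silica \cite{Uma07}, and interference between orientationally correlated molecules is well understood in the quasi-elastic scattering of liquids \cite{Ber66,Mak70}.
We are not aware of a published theory of this interference for the librations of a connected network.

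Vitreous boron oxide, $v$-B$_2$O$_3$, is the natural test case.
It consists of BO$_3$ triangles and boroxol rings, both of D$_{3h}$ symmetry, joined by B-O-B bridges of angle $\theta\simeq135^\circ$ \cite{Uma05}.
Simon {\em et al.} \cite{Sim06,Sim07} discovered that its BP is unusually strong in HRS.
They assigned it to out-of-plane librations coupled to translations, and proposed that coherence enhances HRS much more than RS.
Their argument was a sign rule for two coplanar units, whose hyperpolarizability modulations add while the polarizability modulations cancel.
The extension to connected, non-planar sets was stated without derivation, and the size of the effect was left to future simulations.
In this Letter, we calculate it for networks of any size, in a model built on their assignment.
We prove that coherence saturates in RS, whereas in HRS it can grow in proportion to the number of units.
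This growth does not come from the sign rule, which saturates as well.
It comes from a second interference channel that opens only at twisted bridges.

Each unit is a rigid object with normal ${\bf n}$ and three apical oxygens, $s=1,2,3$, at $r{\bf e}_s$ from its center.
For rings as for triangles, the unit vectors ${\bf e}_s$ lie along the external B-O bonds.
In-plane librations are regarded as hard in \cite{Sim07}, and we freeze all in-plane motions.
There remain one translation and two librations, described by the heights $h_s$ of the apexes along ${\bf n}$.
With $\bar h$ their mean, $\delta{\bf e}_s={\bf n}(h_s-\bar h)/r$.
Far from resonances, symmetry imposes the forms ${\bm\alpha}=\alpha_0{\bf 1}+\alpha_1\sum_s{\bf e}_s{\bf e}_s$ and ${\bm\beta}=\beta_1\sum_s{\bf e}_s{\bf e}_s{\bf e}_s$ on the polarizability and hyperpolarizability.
We attach an orthonormal frame $({\bf e}_s,{\bf f}_s,{\bf n})$ to each apex, the three frames differing by $120^\circ$ rotations about ${\bf n}$.
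The following symmetric traceless tensors have unit norm:
\begin{align}
{\bf S}_s&=({\bf n}{\bf e}_s+{\bf e}_s{\bf n})/\sqrt2\;,\nonumber\\
{\bf T}_s&=\{{\bf n}({\bf e}_s{\bf e}_s-{\bf f}_s{\bf f}_s)\}/\sqrt6\;,\label{tens}\\
{\bf N}&=(5\,{\bf nnn}-\{{\bf n\,1}\})/\sqrt{10}\;.\nonumber
\end{align}
Braces denote the sum over the three positions of ${\bf n}$.
The ${\bf S}_s$ are three vectors at $120^\circ$ in a two-dimensional $\rm E''$ space, and so are the ${\bf T}_s$.
The tensor ${\bf N}$ has $\rm A''_2$ symmetry and is orthogonal to the ${\bf T}_s$.
Using $2{\bf ee}=({\bf ee}-{\bf ff})+({\bf 1}-{\bf nn})$ and $\sum_s{\bf S}_s=\sum_s{\bf T}_s=0$, the modulations of unit $i$ are
\begin{equation}
\delta{\bm\alpha}_i=A_i\sum_s h_s{\bf S}_s\;,\qquad
\delta{\bm\beta}_i=B_i\sum_s h_s{\bf T}_s\;,
\label{mod}
\end{equation}
with $A=\sqrt2\,\alpha_1/r$ and $B=\sqrt{3/2}\,\beta_1/r$.
Note that a unit never modulates its own ${\bf N}$.

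A bridge is specified by the orthogonal matrix $R$ of scalar products between the two frames that meet there, $({\bf e},{\bf f},{\bf n})$ and $({\bf e}',{\bf f}',{\bf n}')$.
Frames may have either handedness.
If $\psi$ and $\psi'$ are the torsions of the two units out of the B-O-B plane, the elements that we need are
\begin{align}
\gamma&={\bf e}\cdot{\bf e}'=\cos\theta\;,\nonumber\\
\kappa&={\bf n}\cdot{\bf n}'=\cos\psi\cos\psi'-\gamma\sin\psi\sin\psi'\;,\\
p&={\bf n}\cdot{\bf e}'=\sin\theta\sin\psi\;,\quad
p'={\bf e}\cdot{\bf n}'=\sin\theta\sin\psi'\;.\nonumber
\end{align}
Let $\sigma_f$ and $\sigma_n$ reverse the second and the third axis.
The substitutions $R\to\sigma_fR$, $R\to R\sigma_f$, and $R\to\sigma_nR\sigma_n$ reflect the branch beyond the bridge in mirror planes of the two units.
They generate the {\em conformers} of the bridge.
In all of these the pair of units has the same shape, up to a mirror image, and thus the same energy.
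The model rests on two assumptions:
i) apart from the boroxols the network has no loops, as in Bethe-lattice models of this glass \cite{Bar91}, and the conformers of each bridge are equally probable, independently of other bridges;
ii) the dynamical matrix, written in the coordinates $h_s$, is the same for all conformers.

The substitutions preserve $\gamma$ and $\kappa$, and at most reverse $p$ and $p'$ together.
Assumption ii) therefore holds for split-atom springs \cite{Gid93}, which tie the two halves of each oxygen with the energy
\begin{equation}
\tfrac12K|h{\bf n}-h'{\bf n}'|^2=\tfrac12K(h^2+h'^2-2\kappa hh')\;.
\label{split}
\end{equation}
It holds for B-O-B bending, since $\delta\gamma=p(h-\bar h)/r+p'(h'-\bar h')/r'$, and for restoring forces acting on single units.
Masses, force constants, angles, and the sequence of rings and triangles can vary arbitrarily.
For each normal mode we define the coherence factors
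\begin{equation}
F_{\rm R}=\frac{\overline{|\sum_i\delta{\bm\alpha}_i|^2}}{\sum_i|\delta{\bm\alpha}_i|^2}\;,\qquad
F_{\rm H}=\frac{\overline{|\sum_i\delta{\bm\beta}_i|^2}}{\sum_i|\delta{\bm\beta}_i|^2}\;,
\label{F}
\end{equation}
where the long bar is the conformer average.
The summed tensors are irreducible.
In an isotropic sample, and for regions small compared to the wavelength, the intensity in any polarization is then a fixed multiple of their squared norm.
Hence $F$ is the ratio of the true intensity to the incoherent one.
For a spectrum, that ratio is a weighted mean of $F$ over the modes of frequency $\omega$, so that bounds on $F$ apply at every $\omega$.
We first consider finite networks, in which some apexes are free.

The average in (\ref{F}) can be done with transfer matrices, as for polymer chains \cite{Flo69}.
The traceless tensors that are odd under $\sigma_n$ are spanned by the ${\bf S}_s$ at rank two, and by the ${\bf T}_s$ and ${\bf N}$ at rank three.
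Let $\Gamma_{ij}$ be the matrix of averaged overlaps between orthonormal bases of this space attached to units $i$ and $j$.
The full matrix $\Gamma$ is an averaged Gram matrix.
It is thus positive semidefinite, with $\Gamma_{ii}=1$.
If $u$ collects the components of (\ref{mod}), which by ii) are the same for all conformers, then $F=u\cdot\Gamma u/u\cdot u$.

The operator that carries tensors from $j$ to $i$ is a product of one representation matrix $D(R)$ per bridge on the path, separated by fixed rotations about the normals.
By i), the factors are averaged separately.
The average of $D(R)$ commutes with $D(\sigma_n)$, so that odd tensors stay odd along the path.
It is also unchanged when multiplied by $D(\sigma_f)$ on either side, so that it only connects tensors even under $\sigma_f$.
This leaves {\em one} channel in RS, ${\bf S}_s$, but {\em two} in HRS, ${\bf T}_s$ and ${\bf N}$.
If $\pi_s$ extracts these components at apex $s$, we obtain
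\begin{align}
\Gamma_{ij}&=\pi_s^{\sf T}\,C\,\pi_{s'}&&\text{for neighbors,}\nonumber\\
\Gamma_{ik}&=\Gamma_{ij}\Gamma_{jk}&&\text{for $j$ between $i$ and $k$.}
\label{path}
\end{align}
In RS, $C$ is the number
\begin{equation}
c=\kappa\gamma+pp'=\cos\theta\cos\psi\cos\psi'-\cos2\theta\sin\psi\sin\psi' .
\label{c}
\end{equation}
In HRS, $C$ is the $2\times2$ matrix of overlaps of $({\bf T},{\bf N})$ with $({\bf T}',{\bf N}')$.
For any symmetric traceless ${\bf Z}$, (\ref{tens}) gives ${\bf N}\cdot{\bf Z}=\sqrt{5/2}\,Z_{nnn}$ and ${\bf T}\cdot{\bf Z}=\sqrt{3/2}\,(2Z_{nee}+Z_{nnn})$.
It follows that
\begin{align}
a={\bf T}\cdot{\bf T}'&=2\kappa\gamma^2+3\kappa(p^2+p'^2)+4\gamma pp'\nonumber\\
&\quad+\kappa(3\kappa^2-5)/2\;,\nonumber\\
b={\bf N}\cdot{\bf T}'&=\tfrac12\sqrt{15}\,\kappa\,(2p^2+\kappa^2-1)\;,\label{abd}\\
d={\bf N}\cdot{\bf N}'&=P_3(\kappa)=(5\kappa^3-3\kappa)/2\;,\nonumber
\end{align}
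and $b'={\bf T}\cdot{\bf N}'$ is $b$ with $p$ replaced by $p'$.
A straight coplanar bridge has $c=-1$ and $a=+1$, which is the sign rule of \cite{Sim06}.
The new feature is the channel ${\bf N}$.
When a path crosses a unit, the $\rm E''$ component is multiplied by $\cos120^\circ=-\frac12$, while ${\bf N}$ passes unattenuated.
Similarly, $\sum_s\pi_s^{\sf T}\pi_s$ equals $\frac32$ on $\rm E''$ but 3 on ${\bf N}$.

Like the covariance of any Gaussian Markov field on a tree \cite{Lau96}, $\Gamma$ has a local inverse:
\begin{equation}
\Gamma^{-1}=\Lambda\equiv1+\sum_{\rm bridges}(G^{-1}-1)\;,\quad
G=\begin{pmatrix}1&\Gamma_{ij}\\ \Gamma_{ji}&1\end{pmatrix},
\label{inv}
\end{equation}
where each term acts on the two units of one bridge.
To verify this, take column $k$ of $\Gamma$ and a bridge whose end $i$ is the one closer to $k$.
By (\ref{path}), $(\Gamma_{ik},\Gamma_{jk})=G\,(\Gamma_{ik},0)$, which $G^{-1}-1$ turns into $(0,-\Gamma_{jk})$.
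Every unit $j\neq k$ is the far end of exactly one bridge.
All entries of the column thus cancel, except $\Gamma_{kk}=1$.
Each bridge term involves only the components selected by $\pi_s$ and $\pi_{s'}$.
On these, its eigenvalues are $-w/(1+w)$ and $w/(1-w)$, where $w$ runs over the singular values of $C$.
As $C$ is a block of an orthogonal matrix, $w\le1$.
To treat $w=1$, one randomizes the orientation at each bridge with probability $\epsilon$.
This multiplies $C$ by $1-\epsilon$ and keeps $\Gamma$ an averaged Gram matrix, and the bounds below survive the limit $\epsilon\to0$.

Consider RS, and let $c_m$ be the largest $|c|$ in the network.
Each apex belongs to at most one bridge.
Summing over apexes, $\Lambda$ lies between $1-\frac32c_m/(1+c_m)$ and $1+\frac32c_m/(1-c_m)$.
Every mode therefore obeys
\begin{equation}
\frac{1-c_m}{1+c_m/2}\;\le\;F_{\rm R}\;\le\;\frac{1+c_m}{1-c_m/2}\;\le\;4\;.
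\label{RS}
\end{equation}
From (\ref{c}), $|c|\le\max(|\cos\theta|,|\cos2\theta|)$, which is $|\cos\theta|$ for $\theta\ge120^\circ$.
With $\theta=135^\circ$ and any torsions, $F_{\rm R}$ is confined between about $0.22$ and $2.64$.
The spatial extent of the mode does not enter.

In HRS, the relevant structural quantity is the ${\bf N}$ block of $\Gamma$, whose elements are $\overline{P_3({\bf n}_i\cdot{\bf n}_j)}$.
We call $n_\parallel$ its largest eigenvalue.
It equals 1 for uncorrelated normals and the number of units for a planar cluster, so that it counts aligned planes.
Take $|u|=1$, and split $y=\Gamma u$ into its $\rm E''$ and ${\bf N}$ parts, $y_T$ and $y_N$.
The eigenvalues of all bridge terms are at least $-\frac12$.
Summing again over apexes gives
\begin{equation}
F_{\rm H}=y\cdot\Lambda y\;\ge\;\tfrac14|y_T|^2-\tfrac12|y_N|^2\;.
\end{equation}
Since $u$ has no ${\bf N}$ part, $F_{\rm H}=u\cdot y_T\le|y_T|$.
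For any unit vector $v$ in the ${\bf N}$ block, the Schwarz inequality gives $(v\cdot\Gamma u)^2\le(v\cdot\Gamma v)F_{\rm H}$, so that $|y_N|^2\le n_\parallel F_{\rm H}$.
Hence $F_{\rm H}\ge\frac14F_{\rm H}^2-\frac12n_\parallel F_{\rm H}$, or
\begin{equation}
F_{\rm H}\;\le\;4+2\,n_\parallel\;.
\label{HRS}
\end{equation}
In a planar network $b=b'=0$, and ${\bf N}$ decouples.
Then $F_{\rm H}$ obeys (\ref{RS}) with $c$ replaced by $a=\cos2\theta$.
The sign rule alone can thus never give $F_{\rm H}>4$.

We now show that the linear growth allowed by (\ref{HRS}) is real, for any $\theta$.
Take a ribbon whose backbone is a chain of $L$ units joined by coplanar bridges, with springs (\ref{split}).
Apex 1 of each backbone unit carries a side unit, attached by its own apex 1.
This bridge also lies in the backbone plane, so that $p=0$, but the side unit is twisted about its B-O bond until $\kappa=1/\sqrt3$.
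From (\ref{abd}), $b^2=5/9$.
All pairs formed by a backbone unit and its side unit are mechanically identical.
With a backbone of triangles and side units that are rings, the composition is that of the glass.

An isolated pair has four modes with $h_2=h_3$ in both units, and at least one of them tilts the side unit.
Let all $L$ pairs perform this mode in phase.
The backbone springs are then unstrained, and the backbone angles do not change since $p=p'=0$ there.
The motion is thus an exact normal mode of the ribbon, at a frequency independent of $L$.
Each side unit has $\delta{\bm\beta}=u'{\bf T}'_1$ with the same $u'$.
Its projection on the tensor ${\bf N}$, which is common to the whole backbone, is $bu'$ for every conformer.
The backbone units have no projection on ${\bf N}$.
It follows that $|\sum_i\delta{\bm\beta}_i|^2\ge(Lbu')^2$.
Let $\eta>0$ be the share of the side units in the incoherent intensity, which does not depend on $L$.
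As $n_\parallel\le2L$, we find
\begin{equation}
F_{\rm H}\;\ge\;\tfrac59\,\eta L\;\ge\;\tfrac5{18}\,\eta\,n_\parallel\;,
\label{rib}
\end{equation}
while the same mode has $F_{\rm R}\le2.65$ at $135^\circ$.
Thus (\ref{HRS}) is optimal up to a constant factor, and $F_{\rm H}/F_{\rm R}$ is unbounded.
If the chosen mode is the softest of the pair, it is also the softest of the ribbon, because the backbone springs can only add energy.
The enhancement then sits at the bottom of the spectrum.

The complete frequency dependence can be found on the infinite network when all bridges have the same $C$, with $b=b'$ and $w<1$.
By (\ref{path}), $\Gamma_{ij}$ varies with the distance $\ell$ along the network as $M^\ell$, where $M=-c/2$ in RS and $M=C\,{\rm diag}(-\frac12,1)$ in HRS.
The matrix that joins all sites at distance $\ell$ has norm $(\ell+3)2^{\ell/2-1}$ \cite{Fig91}.
Hence $\Gamma$ is bounded, and equal to $\Lambda^{-1}$, if the eigenvalues of $M$ have modulus below $1/\sqrt2$.
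This is always so in RS, and we assume it in HRS.

We represent the vector $y$ of a unit isometrically by three numbers on its apexes, $\xi_s=\sqrt{2/3}\,y\cdot{\bf T}_s+y\cdot{\bf N}/\sqrt3$.
Let $P$ average over the apexes of each unit, let $Q=1-P$, and let $J$ exchange the two halves of each oxygen.
The two channel components are $\sqrt{3/2}\,Q\xi$ and $\sqrt3\,P\xi$.
The bridge terms in (\ref{inv}) become $Y-XJ$, with $X=C(1-C^2)^{-1}$ and $Y=CX$.
The operator $3PJP$ is the connectivity matrix of the network, whose eigenvalues $\lambda$ fill $[-2\sqrt2,2\sqrt2]$ \cite{Fig91}.
As in central-force network dynamics \cite{Tho80}, they label the solutions.
For an eigenvector $z$, the plane spanned by $QJz$ and $z$ is invariant under $P$ and $J$.
In it $QJQ=-\lambda/3$, $PJP=\lambda/3$, and the off-diagonal element of $J$ is $\sqrt{1-\lambda^2/9}$.
The remaining vectors have $P\xi=0$ and $J\xi=\pm\xi$.
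They are pure librations, and correspond to $\lambda=\mp3$.
Thus $\Lambda$ reduces to blocks with
\begin{align}
\Lambda_{TT}&=1+\tfrac32Y_{TT}+\tfrac12\lambda X_{TT}\;,\nonumber\\
\Lambda_{NN}&=1+3Y_{NN}-\lambda X_{NN}\;,\\
\Lambda_{TN}^2&=\tfrac12(9-\lambda^2)X_{TN}^2\;,\nonumber
\end{align}
and $F_{\rm H}=\Lambda_{NN}/\det\Lambda$.
In RS only the first line remains.
Put $\delta=\det C$ and $D_0=\det(1-C^2)$, so that $D_0X=C-\delta\,{\rm adj}\,C$ and $D_0Y=C^2-\delta^2$.
Expanding $D_0\Lambda_{NN}$ and $D_0\det\Lambda$ gives
\begin{align}
F_{\rm R}(\lambda)&=\frac{1-c^2}{1+c^2/2+\lambda c/2}\;,\label{FR}\\
F_{\rm H}(\lambda)&=\frac{1-a^2+b^2+2d^2-2\delta^2-\lambda(d-a\delta)}{\det(1-\lambda M+2M^2)}\;.\label{FH}
\end{align}
For any masses and force constants allowed by ii), $F$ is the average of these functions over the $\lambda$-components of $u$.
The values $\lambda=\pm3$ show that the $c_m$-dependent limits in (\ref{RS}) are attained.
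The denominator of (\ref{FH}) is the product of $1-\lambda\mu+2\mu^2$ over the eigenvalues $\mu$ of $M$.
It vanishes at $\lambda=2\sqrt2$ when $\mu$ reaches $1/\sqrt2$, the Kesten-Stigum threshold of the tree \cite{Kes66}.
If $b\neq0$ the numerator stays finite and nonzero there, since $\Lambda_{TT}\Lambda_{NN}=\Lambda_{TN}^2\neq0$.
Then $F_{\rm H}$ diverges at the band edge, which $F_{\rm R}$ never does.

For identical units, the mass matrix acting on the heights is $m_RQ+m_TP$.
With springs (\ref{split}) and on-site constants $K_R$ and $K_T$, the stiffness matrix is $K_RQ+K_TP+K(1-\kappa J)$.
Both preserve the planes just defined, and the secular equation is linear in $\lambda$.
With $\Delta_{R,T}=K+K_{R,T}-m_{R,T}\,\omega^2$, it gives
\begin{equation}
\lambda(\omega)=\frac{3\,(\Delta_R\Delta_T-K^2\kappa^2)}{K\kappa\,(\Delta_R-\Delta_T)}\;.
\end{equation}
Both factors are then explicit rational functions of $\omega^2$.
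The planar case considered in \cite{Sim06} is instructive.
There, $F_{\rm H}$ is (\ref{FR}) with $c$ replaced by $\cos2\theta$, and $\theta=135^\circ$ gives
\begin{equation}
F_{\rm H}=1\;,\qquad F_{\rm R}=2/(5-\sqrt2\,\lambda)\;.
\end{equation}
In such a sheet HRS has exactly its incoherent strength at all frequencies.
The contrast between the two spectroscopies reaches $4.6$, and is entirely due to the suppression of RS.

We finally return to the experiments.
The strength of the HRS peak was read in \cite{Sim06} as a sign of spatially extended vibrations.
Equations (\ref{RS}) and (\ref{rib}) show that a large enhancement of this kind is possible in HRS, and only there.
Equation (\ref{HRS}) adds that extended vibrations do not suffice.
A factor $F_{\rm H}$ requires static alignment of the planes with $n_\parallel\ge(F_{\rm H}-4)/2$, for example $n_\parallel\ge8$ for $F_{\rm H}=20$, together with twisted bridges.
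The ribbon also shows how the excess can gather at low frequency.
This is the direction of the observed shift, from 26~cm$^{-1}$ in RS to 23~cm$^{-1}$ in HRS \cite{Sim06}, although we have not calculated these positions.

We do not extract a value of $F_{\rm H}$ from the published spectra.
They were scaled on the 808~cm$^{-1}$ breathing mode, which involves derivatives of ${\bm\alpha}$ and ${\bm\beta}$ rather than $\alpha_1$ and $\beta_1$.
Also, a traceless $\delta{\bm\beta}$ has a depolarization ratio of $2/3$ \cite{Mak70} whatever $F_{\rm H}$.
The measured $0.58$ thus indicates a small vector component, which rigid D$_{3h}$ units do not produce.
Our results are exact under assumptions i) and ii).
Larger rings, steric exclusion, in-plane motions, torsional forces, and local fields lie outside the model, so that for the real glass they are predictions.
They can be tested on existing structural models, since $n_\parallel$ needs only the atomic coordinates.

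\begin{thebibliography}{99}
\bibitem{Heh19} B. Hehlen and B. Ruffl\'e, {\em Atomic Vibrations in Glasses}, arXiv:1908.08321.
\bibitem{Buc86} U. Buchenau {\em et al.}, Phys. Rev. B {\bf 34}, 5665 (1986).
\bibitem{Heh00} B. Hehlen {\em et al.}, Phys. Rev. Lett. {\bf 84}, 5355 (2000).
\bibitem{Uma07} P. Umari and A. Pasquarello, Phys. Rev. Lett. {\bf 98}, 176402 (2007).
\bibitem{Ber66} R. Bersohn, Y.-H. Pao, and H. L. Frisch, J. Chem. Phys. {\bf 45}, 3184 (1966).
\bibitem{Mak70} P. D. Maker, Phys. Rev. A {\bf 1}, 923 (1970).
\bibitem{Uma05} P. Umari and A. Pasquarello, Phys. Rev. Lett. {\bf 95}, 137401 (2005).
\bibitem{Sim06} G. Simon, B. Hehlen, E. Courtens, E. Longueteau, and R. Vacher, Phys. Rev. Lett. {\bf 96}, 105502 (2006); arXiv:cond-mat/0510754.
\bibitem{Sim07} G. Simon, B. Hehlen, R. Vacher, and E. Courtens, Phys. Rev. B {\bf 76}, 054210 (2007); arXiv:0711.1782.
\bibitem{Bar91} R. A. Barrio, F. L. Castillo-Alvarado, and F. L. Galeener, Phys. Rev. B {\bf 44}, 7313 (1991).
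\bibitem{Gid93} A. P. Giddy, M. T. Dove, G. S. Pawley, and V. Heine, Acta Crystallogr. A {\bf 49}, 697 (1993).
\bibitem{Flo69} P. J. Flory, {\em Statistical Mechanics of Chain Molecules} (Interscience, New York, 1969).
\bibitem{Lau96} S. L. Lauritzen, {\em Graphical Models} (Clarendon, Oxford, 1996).
\bibitem{Fig91} A. Fig\`a-Talamanca and C. Nebbia, {\em Harmonic Analysis and Representation Theory for Groups Acting on Homogeneous Trees} (Cambridge University Press, 1991).
\bibitem{Tho80} M. F. Thorpe and F. L. Galeener, Phys. Rev. B {\bf 22}, 3078 (1980).
\bibitem{Kes66} H. Kesten and B. P. Stigum, Ann. Math. Statist. {\bf 37}, 1463 (1966).
\end{thebibliography}

\end{document}
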